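\documentclass[reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[margin=3.2cm]{geometry}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Cor}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Prop}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\CP}{\mathbb{C}\mathrm{P}}
\newcommand{\RP}{\mathbb{R}\mathrm{P}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Sym}{Sym}

\title{Commuting matrices of finite size and Real K-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gritschacher and Hausmann expressed the spaces of commuting $n$--tuples in the stable unitary and orthogonal groups through Real K-theory. We find the exact range in which this description holds for matrices of a fixed size $m$, for all $m$ and $n$ and on every path component. We do the same for the symplectic groups, after identifying their stable space. This gives the optimal integral stability ranges in all three families and computes the homotopy groups in these ranges.
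\end{abstract}

\maketitle

\section{Introduction}

Let $C_n(G)=\operatorname{Hom}(\Z^n,G)\subset G^{\times n}$ be the space of commuting $n$--tuples in a topological group $G$. Write $S^\sigma$ for the unit circle in $\C$ with the conjugation action of $C_2$, put $T=(S^\sigma)^{\times n}$, and let $k\R$ be connective Real K-theory. The main theorem of Gritschacher and Hausmann \cite{GH} gives an equivalence of $C_2$--spaces between $C_n(U)$ and $\Omega^\infty(k\R\wedge T)$, so that
\begin{equation}\label{eq:GH}
C_n(U)\simeq\Omega^\infty(ku\wedge T),\qquad C_n(O)\simeq\Omega^\infty(k\R\wedge T)^{C_2}.
\end{equation}
These are statements about the union over all matrix sizes. The aim of this paper is to determine how much of them is true for $U(m)$ and $O(m)$ themselves, and to add the groups $Sp(m)$ to the picture.

A map is \emph{$c$--connected} if its homotopy fibres are $(c-1)$--connected. It then induces isomorphisms on homotopy and integral homology in degrees below $c$, and surjections in degree $c$. It is \emph{exactly} $c$--connected if, in addition, it is not $(c+1)$--connected.

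In the orthogonal case the answer depends on the path component. Let $F=T^{C_2}=\{\pm1\}^n$ be the group of real characters of $\Z^n$, regarded as an $\F_2$--vector space. For $P\subset F$ let $C_n(O(m))_P$ be the space of representations in which the real characters of odd multiplicity are precisely those in $P$. It is non-empty if and only if $m=|P|+2k$ for some $k\geq0$, and in that case it is a path component. Let $r(P)$ be the codimension in $F$ of the affine span of $P$, with $r(\emptyset)=n+1$. Our main result is the following.

\begin{Theorem}\label{thm:main}
Let $m,n\geq1$.
\begin{enumerate}
\item[(a)] The inclusion $C_n(U(m))\to C_n(U)$ is exactly $c$--connected for
\[c=\max(m,\ 2m+1-n).\]
\item[(b)] If $m=|P|+2k$, the inclusion of $C_n(O(m))_P$ into the path component of $C_n(O)$ containing it is exactly $c$--connected for
\[c=\max(k,\ 2k+1-r(P)).\]
\item[(c)] If $n\geq2$, the inclusion $C_n(Sp(m))\to C_n(Sp)$ is exactly $c$--connected for $c=2m+1$.
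\end{enumerate}
In each case the relative integral homology in degree $c+1$ is non-zero.
\end{Theorem}

For the component of the trivial representation, (b) reads $c=\max(\lfloor m/2\rfloor,m-n)$. Taking all components together, we obtain the finite version of \eqref{eq:GH}.

\begin{Cor}\label{cor:main}
Let $n\geq2$ and $m\geq 1$. The $C_2$--map
\[C_n(U(m))\longrightarrow C_n(U)\simeq\Omega^\infty(k\R\wedge T)\]
is exactly $\max(m,2m+1-n)$--connected on underlying spaces. On fixed points it is exactly $(2\lceil m/2\rceil+1-2^n)$--connected if $m\geq2^n-1$, and it is not surjective on path components if $m<2^n-1$.
\end{Cor}

Several stability results precede Theorem \ref{thm:main}. Ramras and Stafa \cite{RS} proved rational homological stability for the components of the trivial representation. Kishimoto and Takeda \cite{KT} found the best possible rational ranges, and the number $2m+1-n$ already appears in their work. Integral homological stability for the unitary groups was proved by Gritschacher \cite{Gr} using factorization homology. Also in the unitary case, a homotopical range of slope $2/3$ is contained in the work of Dadarlat and N\'emethi \cite{DN} on $*$--homomorphisms into matrix algebras. Adem, G\'omez and Gritschacher \cite{AGG22} settled the behaviour of $\pi_2$ for $SU(m)$ and $Sp(m)$, and for commuting pairs in $Spin(m)$. As far as we know, for $n\geq2$ the optimal integral range was not known in any of the three families, and there was no integral stability theorem covering all degrees for $O(m)$ or $Sp(m)$.

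The proof starts from the stratification of $C_n(G)$ by bundles of commuting varieties of Lie algebras, which is due to Adem, G\'omez and Gritschacher \cite{AGG25} and extends Miller's filtration of $U(m)$ \cite{Mi}. We cut the commuting varieties further along the faces of a Weyl chamber, in the spirit of the Fox--Neuwirth cells \cite{FN}. The resulting pieces are equivariant vector bundles over orbits, and the connectivity is bounded below by their smallest rank. Most of the work goes into showing that this bound is attained on every component.

\begin{Remark}
The quotients by conjugation, which are also described in \cite{GH}, need no new argument in finite rank. The quotient of $C_n(U(m))$ is the $m$--th symmetric product of $T$, the quotient of $C_n(O(m))_P$ is the $k$--th symmetric product of $T/C_2$, and stability for symmetric products is classical.
\end{Remark}

To use part (c) one needs to know the stable space $C_n(Sp)$, which is not covered by \eqref{eq:GH}. The method of \cite{GH} adapts to it.

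\begin{Theorem}\label{thm:sp}
There is a weak equivalence $C_n(Sp)\simeq\Omega^\infty(\Sigma^{2-2\sigma}k\R\wedge T)^{C_2}$.
\end{Theorem}

The shift is a connective form of Dupont's identification of quaternionic K-theory with a shift of Real K-theory \cite{Dup}. In Section \ref{sec:homotopy} we draw the consequences for homotopy groups, including those for $SU(m)$ and $Spin(m)$.

\section{Proofs of the main results}\label{sec:proofs}

Let $\K$ be $\R$, $\C$ or $\HH$, and put $\delta=\dim_\R\K$. Let $G(m)$ be the isometry group of $\K^m$ and $\mathfrak g(m)$ its Lie algebra. Homology and cohomology have $\F_2$--coefficients unless we say otherwise. We begin with the description of the components, which were counted by Rojo \cite{Ro}.

\begin{Lemma}\label{lem:components}
For $m\geq 1$ the non-empty spaces $C_n(O(m))_P$ are the path components of $C_n(O(m))$.
\end{Lemma}
\begin{proof}
An element of $C_n(O(m))_P$ is conjugate to $\bigoplus_{\chi\in P}\chi\oplus\rho_1\oplus\dots\oplus\rho_k$ with $\rho_i\in C_n(SO(2))=T$. Hence $C_n(O(m))_P$ is the image of $O(m)\times T^k$ and is closed. As there are finitely many $P$, it is also open. Moving the $\rho_i$ to the trivial representation, we reach the conjugacy class of a fixed diagonal representation. This class is path-connected because the centralizer contains a reflection.
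\end{proof}

For $\K=\C,\HH$ put $X_m=C_n(G(m))$. For $\K=\R$ fix a subset $S\subset F\setminus\{1\}$, and let $X_m=X_m^S\subset C_n(O(m))$ consist of the representations whose \emph{non-trivial} real characters of odd multiplicity form the set $S$. In all cases adding a trivial summand maps $X_m$ into $X_{m+1}$. In the real case we write
\[s=|S|,\qquad t=\dim\langle S\rangle,\qquad q=n-t .\]
For $I\subset\{1,\dots,n\}$ let $\chi_I\in F$ be the character with coordinates $-1$ on $I$ and $1$ elsewhere, and write $\chi_l=\chi_{\{l\}}$. Since $GL_n(\Z)\to GL_n(\F_2)$ is onto, we may and do choose the basis of $\Z^n$ so that
\begin{equation}\label{eq:basis}
\chi_1,\dots,\chi_t\in S .
\end{equation}
These characters then form a basis of $\langle S\rangle$.

We work with the homotopy orbit spaces $B_m=(X_m)_{hG(m)}$ and regard the maps $B_m\to B_N$ as inclusions. Define
\begin{equation}\label{eq:dm}
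d_m=\begin{cases}\max(m,\ 2m-n)&\K=\C,\\ 2m&\K=\HH,\\ \max(\lceil (m-s)/2\rceil,\ m-s-q)&\K=\R,\ m\geq s.\end{cases}
\end{equation}
These numbers are non-decreasing in $m$ and tend to infinity. We shall see that $d_m$ is the degree in which $B_m$ starts to differ from $B_{m-1}$.

\subsection{Equivariant cells}

Let $H$ be a compact Lie group. An \emph{$H$--cell of dimension $d$} is an $H$--space homeomorphic to $H\times_KV$, where $K\subset H$ is a closed subgroup and $V$ is an orthogonal $K$--representation of dimension $d$. The dimension of $H/K$ is not counted. A locally closed, invariant, semialgebraic subset of an $H$--representation is \emph{$d$--cellular} if it has a finite filtration by closed invariant semialgebraic subsets whose successive differences are $H$--cells of dimension at least $d$.

This property passes from the differences of such a filtration to the whole space, and from a $K$--space $Z$ to $H\times_KZ$. The product of a $d$--cellular $H$--space and a $d'$--cellular $H'$--space is a $(d+d')$--cellular $(H\times H')$--space. Taking the product with an $H$--representation of dimension $d'$ also raises $d$ by $d'$. All subsets occurring below are semialgebraic by the Tarski--Seidenberg theorem, and compact semialgebraic pairs can be triangulated \cite[Theorem 9.2.1]{BCR}.

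\begin{Lemma}\label{lem:cells}
If $(Y,Y')$ is a compact semialgebraic $H$--pair and $Y\setminus Y'$ is $d$--cellular, then $Y'_{hH}\to Y_{hH}$ is $(d-1)$--connected.
\end{Lemma}
\begin{proof}
We may assume that $Y\setminus Y'=H\times_KV$ with $\dim V\geq d$. For $R\geq1$ let $N_R$ be the complement in $Y$ of the open disc bundle of radius $R$. Radial pushing shows that $N_R\subset N_1$ is a homotopy equivalence. Since $Y$ is compact, the $N_R$ are cofinal among the neighbourhoods of $Y'$. By triangulability there is a neighbourhood $N\subset N_1$ of $Y'$ which deformation retracts onto $Y'$. Choose $R$ with $N_R\subset N$. In the chain $Y'\subset N_R\subset N\subset N_1$, both composites of two consecutive inclusions are equivalences, hence so is $Y'\subset N_1$.

It follows that $Y'_{hH}\simeq (N_1)_{hH}$. The space $Y_{hH}$ is obtained from $(N_1)_{hH}$ by attaching $D(V)_{hK}$ along $S(V)_{hK}$. The cofibration $S(V)_{hK}\to D(V)_{hK}$ has homotopy fibre $S(V)$, so it is $(d-1)$--connected, and so is its pushout.
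\end{proof}

For a locally compact semialgebraic $H$--space $\Omega$ with one-point compactification $\Omega^+$, put
\[h_*(\Omega)=\widetilde H_*(EH_+\wedge_H\Omega^+).\]
These groups are unchanged by induction from a subgroup. For a compact semialgebraic pair we have $h_*(Y\setminus Y')=H_*(Y_{hH},Y'_{hH})$. An open invariant semialgebraic subset $\Omega'\subset\Omega$ gives a long exact sequence of the groups $h_*(\Omega\setminus\Omega')$, $h_*(\Omega)$ and $h_*(\Omega')$. By the Thom isomorphism, a cell of dimension $d$ has $h_j=0$ for $j<d$ and $h_d=\F_2$. Consequently:
\begin{equation}\label{eq:open}
\parbox{0.85\textwidth}{if $\Omega\setminus\Omega'$ is $d$--cellular, then $h_j(\Omega)\to h_j(\Omega')$ is surjective for $j\leq d$ and injective for $j<d$.}
\end{equation}

Let $C_j(\mathfrak h)$ be the space of commuting $j$--tuples $(Y_1,\dots,Y_j)$ in the Lie algebra of $H$, with the adjoint action. The space $C_1(\mathfrak h)$ is a single cell of dimension $\dim H$.

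\begin{Lemma}\label{lem:lie}
For $j\geq2$ the $H$--space $C_j(\mathfrak h)$ is $(2\rk H)$--cellular. The open subset of $C_2(\mathfrak h)$ on which $Y_1$ is regular is a cell of dimension $2\rk H$, and its complement is $(2\rk H)$--cellular.
\end{Lemma}
\begin{proof}
Choose a closed Weyl chamber $\Delta$ in a Cartan subalgebra $\mathfrak t$. Every orbit of the identity component $H^0$ in $\mathfrak h$ meets $\Delta$ exactly once. All points of an open face $\phi$ of $\Delta$ have the same centralizer $\mathfrak l_\phi$ in $\mathfrak h$, and $\phi$ is open in the centre of $\mathfrak l_\phi$. Their centralizer in $H^0$ is the connected subgroup with Lie algebra $\mathfrak l_\phi$.

Let $K_\phi\subset H$ be the setwise stabilizer of $\phi$. It has Lie algebra $\mathfrak l_\phi$, hence the same rank as $H$. We claim that an element $h\in H$ with $hy\in\phi$ for some $y\in\phi$ lies in $K_\phi$. Write $h=h_0h_1$ with $h_0\in H^0$ and $h_1\Delta=\Delta$. Both $h_1y$ and $h_0h_1y$ lie in $\Delta$, so they are equal. Thus $h_1\phi=\phi$ and $h_0$ fixes $\phi$ pointwise, proving the claim. As $H$ is compact, it follows that $H\phi\cong H\times_{K_\phi}\phi$.

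The convex set $\phi$ contains a $K_\phi$--fixed point, so it is equivariantly homeomorphic to its linear span by a radial rescaling about that point. Listing the distinct sets $H\phi$ in order of increasing $\dim\phi$ gives a filtration of $\mathfrak h$ by closed subsets. Pull it back along $Y_1$. The differences of the resulting filtration of $C_j(\mathfrak h)$ are the spaces
\[H\times_{K_\phi}\bigl(\phi\times C_{j-1}(\mathfrak l_\phi)\bigr).\]
For $j=2$ this is a cell of dimension $\dim\phi+\dim\mathfrak l_\phi$. The roots of $\mathfrak l_\phi$ span the annihilator of its centre in $\mathfrak t^*$, so there are at least $\rk H-\dim\phi$ of them. Hence $\dim\phi+\dim\mathfrak l_\phi\geq2\rk H$. For the interior of $\Delta$ we have $\mathfrak l_\phi=\mathfrak t$, and equality holds. For $j>2$, apply induction on $j$ to the groups $K_\phi$.
\end{proof}

\subsection{The connectivity estimate}

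Consider the compact $G(m)$--spaces
\[M_m=\{(\rho,v)\in X_m\times\K^m \mid v\text{ is fixed by }\rho,\ |v|\leq1\},\qquad E_m=\{(\rho,v)\in M_m\mid |v|=1\}.\]
The projection $M_m\to X_m$ is an equivariant homotopy equivalence, and $E_m\cong G(m)\times_{G(m-1)}X_{m-1}$. So $B_{m-1}\to B_m$ is equivalent to the map induced by $E_m\subset M_m$ on homotopy orbits. In particular,
\[H_*(B_m,B_{m-1})\cong h_*(M_m\setminus E_m).\]

We stratify $M_m\setminus E_m$ following \cite[Section 3]{AGG25}. A commuting tuple $\rho=(A_1,\dots,A_n)$ splits $\K^m$ into the orthogonal sum of the invariant subspaces
\[W_I=\bigcap_{l\notin I}\ker(A_l-1)\ \cap\ \bigcap_{l\in I}\ker(A_l-1)^\perp,\qquad I\subset\{1,\dots,n\}.\]
A \emph{stratum} is a subset of $M_m\setminus E_m$ on which the dimensions $m_I=\dim_\K W_I$ take prescribed values. The function $\sum_I|I|m_I=\sum_l\rk(A_l-1)$ is lower semicontinuous. On each of its level sets the individual ranks are locally constant, so the $W_I$ vary continuously and the strata are open and closed. Listing the strata by increasing value of this function therefore gives a filtration by closed subsets.

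For $l\in I$ the operator $A_l-1$ is invertible on $W_I$, and the Cayley transform $(A_l+1)(A_l-1)^{-1}$ is a skew-adjoint operator on $W_I$. This transform is an equivariant homeomorphism onto the skew-adjoint operators, and it preserves and reflects commutativity. The vector $v$ lies in $W_\emptyset$. A non-empty stratum is therefore homeomorphic to
\begin{equation}\label{eq:stratum}
G(m)\times_{\prod_IG(m_I)}\Bigl(\mathring D(\K^{m_\emptyset})\times\prod_{I\neq\emptyset}C_{|I|}(\mathfrak g(m_I))\Bigr),
\end{equation}
where $\mathring D$ denotes the open unit disc. For $\K=\R$, the only real character that can occur in $W_I$ is $\chi_I$, and all other irreducible summands are planes. So the strata belonging to $X_m^S$ are those for which
\begin{equation}\label{eq:parity}
m_I\text{ is odd}\iff\chi_I\in S\qquad\text{for all }I\neq\emptyset .
\end{equation}

\begin{Prop}\label{prop:estimate}
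Every stratum of $M_m\setminus E_m$ is $d_m$--cellular. Hence $B_{m-1}\to B_m$ is $(d_m-1)$--connected.
\end{Prop}
\begin{proof}
By Lemma \ref{lem:lie}, the space \eqref{eq:stratum} is $D$--cellular for
\[D=\delta m_\emptyset+\sum_{|I|=1}\dim G(m_I)+2\sum_{|I|\geq2}\rk G(m_I).\]
For $\K=\C$ we have $\dim U(a)=a^2\geq\max(a,2a-1)$, so $D\geq m$ and $D\geq2m-n$. For $\K=\HH$ we have $\dim Sp(a)\geq2a$, so $D\geq2m$.

For $\K=\R$ put $a_I=\lfloor m_I/2\rfloor=\rk O(m_I)$. By \eqref{eq:parity} we have $m-s=m_\emptyset+2\sum_{I\neq\emptyset}a_I$. By \eqref{eq:basis}, exactly $q$ of the numbers $m_I$ with $|I|=1$ are even. Since $\dim O(2a+1)\geq2a$ and $\dim O(2a)\geq\max(a,2a-1)$, we obtain
\begin{equation}\label{eq:realbound}
D\geq\tfrac12(m-s+m_\emptyset)\qquad\text{and}\qquad D\geq m-s-q .
\end{equation}
Thus $D\geq d_m$ in all cases, and Lemma \ref{lem:cells} gives the last assertion.
\end{proof}

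\subsection{Sharpness}

In the unitary case, and on some of the orthogonal components, the first unstable class is a characteristic class.

\begin{Lemma}\label{lem:char}
Suppose that $\K=\C$, or that $\K=\R$, $m\geq s$ and $S$ is linearly independent. For every $N>m$ there is a non-zero class $u\in H^{d_{m+1}}(B_N)$ which restricts to zero on $B_m$.
\end{Lemma}
\begin{proof}
Let $\mathbb T=\R^n/\Z^n$, with coordinate subtori $\mathbb T^j$ and standard generators $\tau_1,\dots,\tau_n$ of $H^1(\mathbb T)$. The space $\mathbb T\times B_N$ carries the vector bundle
\[\mathcal V_N=(\R^n\times EG(N)\times X_N\times\K^N)/(\Z^n\times G(N)),\]
whose holonomy along $\mathbb T$ is the representation in $X_N$. Over $\mathbb T\times B_m$ it is the sum of $\mathcal V_m$ and a trivial bundle. So all slant products of $c_{m+1}(\mathcal V_N)$, respectively $w_{m+1}(\mathcal V_N)$, with homology classes of $\mathbb T$ vanish on $B_m$. We detect one of them on a map $Z\to B_{m+1}\to B_N$.

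For $\K=\C$ let $j=\min(n,m+1)$ and $Z=(S^1)^j\times(\CP^\infty)^{m+1-j}$. Over the $l$--th circle take the family of characters sending the $l$--th generator of $\Z^n$ to $z\in S^1$ and the other generators to $1$. Over each $\CP^\infty$ take the tautological line with the trivial action. The direct sum defines $Z\to B_{m+1}$. Writing $\zeta_l$ and $y_i$ for the cohomology generators of the two kinds of factors, we find modulo $2$ that $c_{m+1}$ pulls back to $\prod_{l\leq j}\tau_l\zeta_l\cdot\prod_iy_i$. Hence $u=c_{m+1}(\mathcal V_N)/[\mathbb T^j]$ is non-zero. Its degree is $2m+2-j=d_{m+1}$.

For $\K=\R$ we have $S=\{\chi_1,\dots,\chi_s\}$. Let $j=\min(q,\lfloor(m+1-s)/2\rfloor)$ and $Z=(S^1)^j\times(\RP^\infty)^{m+1-s-2j}$. Take the direct sum of the following families: the constant characters $\chi_1,\dots,\chi_s$; over the $l$--th circle, the plane on which the $(s+l)$--th generator acts by the rotation $z$ and the others act trivially; over each $\RP^\infty$, the tautological line with the trivial action. Then $w_{m+1}$ pulls back to $\tau_1\cdots\tau_s\cdot\prod_{l\leq j}\tau_{s+l}\zeta_l\cdot\prod_iy_i$. Hence $u=w_{m+1}(\mathcal V_N)/[\mathbb T^{s+j}]$ is non-zero. Its degree is $m+1-s-j=d_{m+1}$.
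\end{proof}

These classes have degree at least $m+1-n$, which is too large when $S$ is linearly dependent. In that case we construct a homology class instead. Let $\Omega_m^S\subset X_m^S$ be the open set of representations without non-zero fixed vectors. It is also the open subset of $M_m\setminus E_m$ formed by the strata with $m_\emptyset=0$.

\begin{Lemma}\label{lem:dependent}
If $\K=\R$ and $S$ is linearly dependent, then $h_{q+2i}(\Omega^S_{s+2q+2i})\neq0$ for all $i\geq0$.
\end{Lemma}
\begin{proof}
We use the description of commuting matrices as labelled configurations \cite[Section 2]{GH}. For a finite based $C_2$--complex $Z$, consider the finite configurations in $Z$ labelled by pairwise orthogonal subspaces with sum $\C^a$, where labels are added when points collide. Take the configurations fixed by the simultaneous action of $C_2$ on $Z$ and on $\C^a$, and collapse those containing the basepoint to a point. The result is a based $O(a)$--space $Q_a(Z)$, with $Q_0(Z)=S^0$. Put
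\[\cH(Z)=\bigoplus_{a\geq0}\widetilde H_*\bigl(EO(a)_+\wedge_{O(a)}Q_a(Z)\bigr).\]
This is a homotopy functor of $Z$. Direct sum makes it an algebra, graded by the \emph{rank} $a$ and by the homological degree. The space $Q_a(Z\vee Z')$ is the wedge of the spaces induced from $Q_b(Z)\wedge Q_{a-b}(Z')$ for $0\leq b\leq a$. Hence multiplication is an isomorphism
\begin{equation}\label{eq:kunneth}
\cH(Z)\otimes\cH(Z')\cong\cH(Z\vee Z').
\end{equation}
Passing to joint eigenvalues and eigenspaces identifies
\[Q_a(T)=\bigvee_{S'\subset F\setminus\{1\}}(\Omega_a^{S'})^+,\qquad Q_a(S^{j\sigma})=C_j(\mathfrak{so}_a)^+ .\]
A fixed point $\psi$ of $Z$ other than the basepoint gives a class $x_\psi\in\cH(Z)$ of rank $1$ and degree $0$. We construct three more classes and then multiply.

\smallskip
\emph{Step 1: the class $e$.} Let $T''\subset T$ be the subtorus of the last $q$ coordinates. If $q=0$, put $e=1$. Otherwise let $e\in\cH(T'')$, of rank $2q$ and degree $q$, be the image of the fundamental class of the torus $(S^1)^q\to C_q(O(2q))$ whose $l$--th matrix rotates the $l$--th coordinate plane.

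To see that $e\neq0$, apply Lemma \ref{lem:char} to the group $\Z^q$, with $S=\emptyset$ and $m+1=N=2q$. The space $Z$ in its proof is our torus, and $u$ evaluates non-trivially on it. So the fundamental class is non-zero in $H_q(B_{2q},B_{2q-1})$. By \eqref{eq:realbound} the strata with $m_\emptyset>0$ are $(q+1)$--cellular, so by \eqref{eq:open} this group injects into $h_q(\Omega_{2q}^\emptyset)$. Thus $e\neq0$.

\smallskip
\emph{Step 2: the classes $\beta_j$.} Let $\Omega'\subset C_2(\mathfrak{so}_{2i+1})$ be the set where $Y_1$ is regular. It is a cell $O(2i+1)\times_K\R^{2i}$, where $K=SO(2)^i\times O(1)$ acts trivially on $\R^{2i}$. By Lemma \ref{lem:lie} and \eqref{eq:open}, there is a class $\beta_2\in\cH(S^{2\sigma})$ of rank $2i+1$ and degree $2i$ restricting to the generator of $h_{2i}(\Omega')$. For $j\geq2$ let $\beta_j$ be its image under the coordinate inclusion $S^{2\sigma}\to S^{j\sigma}$.

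We claim that $\beta_j\neq0$. This is clear for $i=0$. For $i>0$ we map to the orbit space
\[Q_{2i+1}(S^{j\sigma})/O(2i+1)=(S^{j\sigma}/C_2)^{\wedge i}/\Sigma_i .\]
The image of $\beta_2$ is non-zero, since it maps further to the generator of the homology of $(\Omega'/O(2i+1))^+=S^{2i}$. The inclusion $S^{2\sigma}/C_2\to S^{j\sigma}/C_2$ is the suspension of $\RP^1\to\RP^{j-1}$, so it is injective on homology. By an argument of Dold \cite{Do}, the functor $Y\mapsto Y^{\wedge i}/\Sigma_i$ preserves this property. Indeed, for a based simplicial set $Y$ the reduced chains of $Y^{\wedge i}/\Sigma_i$ form the simplicial vector space $\Sym^i\widetilde{\F}_2[Y]$. A map of simplicial vector spaces which is injective on homology has a left inverse up to simplicial homotopy, and $\Sym^i$ preserves simplicial homotopies. This proves the claim.

\smallskip
\emph{Step 3: the class $\alpha$.} As $S$ is dependent, it contains some $\chi_I$ with $I\subset\{1,\dots,t\}$ and $|I|\geq2$. Put $S_0=\{\chi_I\}\cup\{\chi_l\mid l\in I\}\subset S$, and let $T^I\subset T$ be the subtorus of the coordinates in $I$. We apply Proposition \ref{prop:estimate} to the group $\Z^I$, the set $S_0$ and the rank $a=|I|+2i+1$. It says that all strata of $\Omega_a^{S_0}$ are $2i$--cellular.

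Let $\Lambda$ be the stratum with $m_I=2i+1$ and $m_{\{l\}}=1$ for $l\in I$. It is open, because it is the unique stratum maximizing $\sum_J|J|m_J$ subject to \eqref{eq:parity}. By \eqref{eq:stratum},
\[h_*(\Lambda)=H_*(BO(1)^I)\otimes h_*(C_{|I|}(\mathfrak{so}_{2i+1})).\]
By \eqref{eq:open} there is a class $\alpha\in h_{2i}(\Omega_a^{S_0})\subset\cH(T^I)$ restricting to $1\otimes\beta_{|I|}$.

\smallskip
\emph{Step 4: the product.} Push $\alpha$ and $e$ forward to $\cH(T)$ and form
\[\gamma=\alpha\cdot e\cdot\prod_{\psi\in S\setminus S_0}x_\psi\ \in\ h_{q+2i}(\Omega^S_{s+2q+2i}).\]
We detect $\gamma$ with a pinch map. Let $L\subset S^\sigma$ be a short invariant open arc around $1$. Choose an equivariant map $f\colon S^\sigma\to S^\sigma$ which sends $\overline L$ to $1$ and is based equivariantly homotopic to the identity. The cubes $D_\psi=\psi L^n$ for $\psi\in F$ have disjoint closures, and $D_\psi^+\cong S^{n\sigma}$. Define
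\[p\colon T\longrightarrow T''\vee\bigvee_{\psi\in S}D_\psi^+\]
to be the identity on each $D_\psi$ with $\psi\in S$, and $z\mapsto(f(z_{t+1}),\dots,f(z_n))\in T''$ elsewhere. The last $q$ coordinates of every $\psi\in S$ are $1$, so both formulas send $\partial D_\psi$ to the basepoint. Thus $p$ is a continuous based $C_2$--map.

By \eqref{eq:kunneth}, the value of $\cH$ on the target is $\cH(T'')\otimes\bigotimes_{\psi\in S}\cH(D_\psi^+)$, and it is graded by the ranks in the individual factors. We have $p_*x_\psi=x_\psi$. We also have $p_*e=e$, since $p|_{T''}$ is homotopic to the inclusion of $T''$.

Consider the component of $p_*\alpha$ which has rank $2i+1$ at $\chi_I$, rank $1$ at $\chi_l$ for $l\in I$, and rank $0$ elsewhere. The configurations in $T^I$ which map to non-basepoints of this wedge summand have $2i+1$ points in $D_{\chi_I}$, counted with multiplicity, and one point in each $D_{\chi_l}$ for $l\in I$. The latter point is fixed by $C_2$, so it equals $\chi_l$. These configurations therefore lie in $\Lambda$, and the map to the summand factors through $\Lambda^+$. On the factor $Q_{2i+1}(S^{|I|\sigma})$ it is induced by
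\[S^{|I|\sigma}\longrightarrow(D_{\chi_I}\cap T^I)^+\longrightarrow D_{\chi_I}^+\cong S^{n\sigma},\]
the collapse onto a concentric cube followed by the inclusion. After ordering the coordinates suitably, this map is homotopic to the standard inclusion. The component in question is thus $\beta_n\otimes\bigotimes_{l\in I}x_{\chi_l}$.

It follows that $p_*\gamma$ has the component $e\otimes\beta_n\otimes\bigotimes_{\psi\in S\setminus\{\chi_I\}}x_\psi$, which is non-zero by Steps 1 and 2. Hence $\gamma\neq0$.
\end{proof}

\begin{Prop}\label{prop:sharp}
Let $m\geq1$. If $\K=\HH$, assume $n\geq2$. If $\K=\R$, assume $m\geq s$ and that either $m-s$ is odd or $S=\emptyset$. Then $H_{d_{m+1}}(B_N,B_m)\neq0$ for all $N\geq m+2$.
\end{Prop}
\begin{proof}
Write $d=d_{m+1}$. Lemma \ref{lem:char} settles the complex case, and the real case for independent $S$. In the remaining cases we use that forgetting the last $n-n'$ matrices exhibits the pairs $(B_N,B_m)$ for $\Z^{n'}$ as retracts of those for $\Z^n$. In the real case this holds for $n'\geq t$, with the same set $S$.

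For $\K=\HH$ we may therefore take $n=2$. In the open stratum $C_2(\mathfrak{sp}_{m+1})$ of $M_{m+1}\setminus E_{m+1}$, the locus where $Y_1$ is regular is an open cell of dimension $d=2m+2$. Its complement in $M_{m+1}\setminus E_{m+1}$ is $d$--cellular, by Lemma \ref{lem:lie} and Proposition \ref{prop:estimate}. So $H_d(B_{m+1},B_m)\neq0$ by \eqref{eq:open}. Since $d_{m+2}=d+2$, the map $B_{m+1}\to B_N$ is $(d+1)$--connected, and this group is isomorphic to $H_d(B_N,B_m)$.

Now let $\K=\R$ and let $S$ be dependent, so that $m+1-s=2k+2$ for some $k\geq0$. If $q>k+1$, we pass to $n'=t+k+1$, which does not change $d=k+1$. So we may assume that $i=k+1-q\geq0$. Then
\[m+1=s+2q+2i,\qquad d=q+2i,\qquad d_{m+3}=d+2 .\]
Put $\Omega=\Omega_{m+1}^S$. The map $H_d(B_{m+1},B_m)\to h_d(\Omega)$ is onto by Proposition \ref{prop:estimate} and \eqref{eq:open}, and its target is non-zero by Lemma \ref{lem:dependent}.

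In $X_{m+2}^S$ the trivial character has odd multiplicity. So the set $\Omega'$ on which this multiplicity is $1$ is open, and $\Omega'\cong O(m+2)\times_{O(m+1)\times O(1)}\Omega$. It does not meet $X_m^S$, and it meets $X_{m+1}^S$ in $\Omega$. The collapse maps give a commutative square
\[\begin{array}{ccc}
H_d(B_{m+1},B_m)&\longrightarrow&h_d(\Omega)\\[2pt]
\big\downarrow&&\big\downarrow\\[2pt]
H_d(B_{m+2},B_m)&\longrightarrow&h_d(\Omega').
\end{array}\]
The right-hand map is injective, because $h_*(\Omega')=h_*(\Omega)\otimes H_*(BO(1))$. Hence $H_d(B_{m+2},B_m)\neq0$. Finally, $B_{m+2}\to B_N$ is $(d+1)$--connected, so this group is isomorphic to $H_d(B_N,B_m)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We first reduce (b) to the case where $1\in P$ or $P=\emptyset$. Let $\psi\in P$. Tensoring with $\psi$ gives homeomorphisms $C_n(O(m+2l))_P\cong C_n(O(m+2l))_{\psi P}$ for all $l\geq0$, and $r(\psi P)=r(P)$. They turn the addition of $2l$ trivial characters into the addition of $2l$ copies of $\psi$. These two maps are homotopic, since $\psi\oplus\psi$ and $1\oplus1$ both lie in the connected space $C_n(SO(2))$. So the two sequences of spaces have equivalent mapping telescopes, compatibly with their first terms, and we may replace $P$ by $\psi P$.

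Put $S=P\setminus\{1\}$. If $1\in P$, then $m+1-s=2k+2$ and $q=r(P)$. If $P=\emptyset$, then $m+1-s=2k+1$ and $q=r(P)-1$. In either case \eqref{eq:dm} gives $d_{m+1}=c+1$. The same equality holds in (a) and (c). We also have
\begin{equation}\label{eq:base}
c+1\leq\delta(m+1)-1 .
\end{equation}
This is immediate in (a) and (c). In (b) it says $c+1\leq m$, which follows from $k+1\leq m$ and $|P|+r(P)\geq n+1\geq2$.

For $N\geq m+2$ factor $B_m\to B_N$ as
\[(X_m)_{hG(m)}\xrightarrow{\ f\ }(X_N)_{hG(m)}\xrightarrow{\ g\ }(X_N)_{hG(N)} .\]
The composite is $c$--connected by Proposition \ref{prop:estimate}. The homotopy fibre of $g$ is the Stiefel manifold $G(N)/G(m)$, which is $(\delta(m+1)-2)$--connected. By \eqref{eq:base}, $g$ is $(c+1)$--connected, and so $f$ is $c$--connected. As $f$ has the same homotopy fibres as $X_m\to X_N$, the latter map is $c$--connected too.

Since $g$ is $(c+1)$--connected, the relative homology of $f$ in degree $c+1$ surjects onto $H_{c+1}(B_N,B_m)$, which is non-zero by Proposition \ref{prop:sharp}. The relative Serre spectral sequence over $BG(m)$ now shows that $H_{c+1}(X_N,X_m)\neq0$. As the lower relative groups vanish integrally, also $H_{c+1}(X_N,X_m;\Z)\neq0$.

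Passing to the colimit $X_\infty$ shows that $X_m\to X_\infty$ is $c$--connected. The same statement for large $N$ in place of $m$ (and of the same parity) shows that $X_N\to X_\infty$ is $(c+2)$--connected. Therefore $H_{c+1}(X_\infty,X_m;\Z)\cong H_{c+1}(X_N,X_m;\Z)\neq0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
Only the fixed points need discussion. The components of $C_n(O)$ correspond to the subsets $S\subset F\setminus\{1\}$, and $C_n(O(m))$ has exactly one component over each $S$ with $|S|\leq m$. So the map is bijective on components if $m\geq2^n-1$, and not surjective otherwise.

Let $m\geq 2^n-1$. On the component $P$ we have $c\geq m+1-(|P|+r(P))$, with equality when $r(P)=0$. For $P\neq\emptyset$ we have $|P|\leq2^{n-r(P)}$. As $n\geq2$, it follows that $|P|+r(P)\leq2^n-1$ for all $P\neq F$, including $P=\emptyset$. For even $m$ the minimum of $c$ is therefore $m+1-2^n$, attained at $P=F$. For odd $m$ the set $P=F$ does not occur, and the minimum is $m+2-2^n$, attained at $P=F\setminus\{1\}$.
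\end{proof}

\subsection{The stable symplectic group}

We need the following facts from \cite[Section 2, in particular Propositions 2.1 and 2.2]{GH}. Let $E$ be a cofibrant special $C_2$--$\Gamma$--space, use the same letter for its spectrum, and let $A$ be a finite based $C_2$--complex. Then the spectrum of $E(-\wedge A)$ is equivalent to $E\wedge A$, and $\Omega^\infty(E\wedge A)\simeq\Omega E(S^1\wedge A)$. If $E(A)$ and $E(A)^{C_2}$ are connected, this $C_2$--space is equivalent to $E(A)$. The fixed point $\Gamma$--space of $E$ models the fixed point spectrum. The spectrum $k\R$ arises in this way from tuples of pairwise orthogonal finite-dimensional subspaces of $\C^\infty$.

\begin{proof}[Proof of Theorem \ref{thm:sp}]
Regard the left $\HH$--module $\HH^\infty$ as a complex vector space. Let $k\HH$ be the $C_2$--$\Gamma$--space of tuples of pairwise orthogonal finite-dimensional complex subspaces of $\HH^\infty$, with $C_2$ acting by $V\mapsto jV$. It is cofibrant, since its latching maps are inclusions of unions of components, and its values are disjoint unions of increasing unions of closed equivariant manifolds.

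It is also special. On underlying spaces it is Segal's model for $ku$. Suppose that $C_2$ also permutes the indices. A fixed tuple then consists of quaternionic subspaces at the fixed indices and of pairs $(V,jV)$ at the free orbits. A component of the space of fixed tuples is the quotient of a contractible space of quaternionic isometric embeddings by a free action of a product of groups $Sp(a)$ and $U(b)$. Forgetting the orthogonality maps it by an equivalence to the corresponding product of Grassmannians, as both spaces are classifying spaces for this product. The fixed point spectrum of $k\HH$ is $ksp$, with infinite loop space $\Z\times BSp$.

The eigenspace homeomorphism of \cite[Proposition 2.4]{GH} identifies $k\HH(T)$ with the space of commuting $n$--tuples in the stable unitary group of $\HH^\infty$. It is equivariant for conjugation by $j$, so $k\HH(T)^{C_2}\cong C_n(Sp)$. Both spaces are connected, since commuting unitary or symplectic matrices lie in a common maximal torus. Hence
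\begin{equation}\label{eq:kH}
C_n(Sp)\simeq\Omega^\infty(k\HH\wedge T)^{C_2},
\end{equation}
and it remains to show that $k\HH\simeq\Sigma^{2-2\sigma}k\R$.

The cofibre sequence $S^\sigma\to S^{2\sigma}\to C_{2+}\wedge S^2$ gives an exact sequence
\[\pi_2^{C_2}(k\HH\wedge S^{2\sigma})\xrightarrow{\ \mathrm{res}\ }\pi_2(ku\wedge S^2)\longrightarrow\pi_1^{C_2}(k\HH\wedge S^\sigma).\]
By \eqref{eq:kH} for $n=1$, the last group is $\pi_1(Sp)=0$. So some class in the first group restricts to a generator. Represent it by a $C_2$--map $\theta\colon S^3\to k\HH(S^{1+2\sigma})$. Choose a unitary isomorphism $\C^\infty\otimes_\C\HH^\infty\cong\HH^\infty$ compatible with the antilinear maps on both sides. Tensoring labels with $\theta$ defines natural maps $k\R(A)\wedge S^3\to k\HH(A\wedge S^{1+2\sigma})$, and thus a map of $C_2$--spectra
\[\Theta\colon\Sigma^{2-2\sigma}k\R\longrightarrow k\HH .\]
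On underlying spectra $\Theta$ is multiplication by a generator of $\pi_0(ku)$, hence an equivalence.

For the fixed points we use Dugger's cofibre sequence $\Sigma^{1+\sigma}k\R\xrightarrow{\bar v}k\R\to H\underline\Z$ \cite{Du}. It shows that the cofibre of $\bar v^2\colon\Sigma^4k\R\to\Sigma^{2-2\sigma}k\R$ is an extension of $\Sigma^{2-2\sigma}H\underline\Z$ by $\Sigma^{3-\sigma}H\underline\Z$. Now $\pi_a^{C_2}(\Sigma^{-l\sigma}H\underline\Z)=\widetilde H^{-a}(S^{l\sigma}/C_2;\Z)$. Here $S^\sigma/C_2$ is an interval, and $S^{2\sigma}\to S^{2\sigma}/C_2\cong S^2$ has degree $2$. It follows that $\pi_a^{C_2}(\Sigma^{2-2\sigma}k\R)\cong\pi_{a-4}(ko)$ for $a\neq0$. For $a=0$ the group is $\Z$, and its restriction to $\pi_0(ku)$ has index $2$.

By Bott periodicity, the fixed points of the source and the target of $\Theta$ thus have the same pattern of homotopy groups. In degrees $8a\geq0$ the group is $\Z$, with restriction of index $2$. In degrees $8a+4>0$ it is $\Z$, with bijective restriction. In degrees $8a+5$ and $8a+6$, for $a\geq 0$, it is $\Z/2$, generated by $\eta$ and $\eta^2$ times the generator in degree $8a+4$. All other groups vanish. As $\Theta$ commutes with restriction and with $\eta$, it is an isomorphism on all of these groups.
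\end{proof}

\section{Homotopy groups}\label{sec:homotopy}

The suspension spectrum of $T$ splits as a wedge containing $\binom nl$ copies of $S^{l\sigma}$ for $1\leq l\leq n$. Theorem \ref{thm:main} therefore expresses homotopy groups in finite rank through the graded groups
\[A(l)=\pi^{C_2}_{*-l\sigma}(k\R),\qquad l\geq0,\]
which are given explicitly in \cite[Section 3]{GH}. By Pettet and Souto \cite{PS}, the space of commuting tuples in a real or complex reductive algebraic group deformation retracts onto that of a maximal compact subgroup. So Theorem \ref{thm:main} and the results below also apply to $GL_m(\C)$, $GL_m(\R)$ and $Sp_{2m}(\C)$.

\subsection{Unitary case}

\begin{Cor}
For $1\leq j<\max(m,2m+1-n)$, the group $\pi_j(C_n(U(m)))$ is free abelian of rank $\sum_l\binom nl$, where $l$ runs over the integers $1\leq l\leq j$ with $l\equiv j\pmod 2$. The inclusion $C_n(SU(m))\to C_n(SU)$ is exactly $\max(m,2m+1-n)$--connected.
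\end{Cor}
\begin{proof}
The first statement follows from Theorem \ref{thm:main}(a) and \eqref{eq:GH}. For the second, the determinant $C_n(U(m))\to(S^1)^n$ is a fibre bundle with fibre $C_n(SU(m))$; multiplication by scalars provides local trivializations. It is compatible with stabilization, so the stabilization maps for $SU$ and $U$ have the same homotopy fibres.
\end{proof}

For example, $\pi_3(C_n(SU(m)))\cong\Z^{n+\binom n3}$ for all $n$ and all $m\geq4$.

\begin{Remark}
Let $B_{\mathrm{com}}G$ be the realization of the proper simplicial space $C_\bullet(G)$ \cite{AG}. The map $C_\bullet(U(m))\to C_\bullet(U)$ is $(2m+1-n)$--connected in simplicial degree $n$, so $B_{\mathrm{com}}U(m)\to B_{\mathrm{com}}U$ is $(2m+1)$--connected by \cite[Lemma 2.4]{ERW}. This is sharp as well. The Chern class $c_{m+1}$ vanishes on $B_{\mathrm{com}}U(m)$, but not on the classifying space of a maximal torus of $U(m+1)$, which maps to $B_{\mathrm{com}}U$.
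\end{Remark}

\subsection{Orthogonal case}

We use the subscript $1$ for the component of the trivial representation.

\begin{Cor}
Let $m=|P|+2k$ and $1\leq j<\max(k,2k+1-r(P))$. Then
\[\pi_j(C_n(O(m))_P)\cong\bigoplus_{l=1}^n\bigoplus_{\binom nl}A(l)_j .\]
For $m\geq2$, the inclusion $C_n(Spin(m))_1\to C_n(Spin)_1$ is exactly $\max(\lfloor m/2\rfloor,m-n)$--connected.
\end{Cor}
\begin{proof}
All components of an infinite loop space are equivalent, so the first statement follows from Theorem \ref{thm:main}(b) and \eqref{eq:GH}. The space $C_n(SO(m))_1$ consists of the tuples contained in a maximal torus, and the preimage of a maximal torus in $Spin(m)$ is again a maximal torus. Hence $C_n(Spin(m))_1$ is the full preimage of $C_n(SO(m))_1$ under the covering $Spin(m)^n\to SO(m)^n$. These coverings pull back to one another under stabilization, so the stabilization maps for $Spin$ and $SO$ have the same homotopy fibres.
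\end{proof}

Inserting the values from \cite{GH}, we find for all $n$ that $\pi_2(C_n(Spin(m))_1)\cong\Z^{\binom n2}$ if $m\geq6$, and $\pi_3(C_n(Spin(m))_1)\cong\Z^n$ if $m\geq8$. For $n=2$, the corollary recovers the stability of $\pi_2$ from $m=5$ onwards, proved in \cite{AGG22}.

\subsection{Symplectic case}

We have $\pi_j^{C_2}(\Sigma^{2-2\sigma}k\R\wedge S^{l\sigma})=A(l-2)_{j-2}$ for $l\geq2$. For $l=1$ this group is $\pi_j(Sp)$, by the case $n=1$ of Theorem \ref{thm:sp}. Theorems \ref{thm:main}(c) and \ref{thm:sp} thus give:

\begin{Cor}
For $n\geq2$ and $j\leq2m$,
\[\pi_j(C_n(Sp(m)))\cong\pi_j(Sp)^{n}\oplus\bigoplus_{l=2}^n\bigoplus_{\binom nl}A(l-2)_{j-2}.\]
\end{Cor}

For $j=2$ this is $\Z^{\binom n2}\oplus(\Z/2)^{2^n-1-n-\binom n2}$ for all $m\geq1$, the case treated in \cite{AGG22}. For $m\geq2$ the next two groups are
\[\pi_3(C_n(Sp(m)))\cong\Z^n\oplus(\Z/2)^{\binom n2+\binom n3},\qquad \pi_4(C_n(Sp(m)))\cong\Z^{\binom n4}\oplus(\Z/2)^{n+\binom n2}.\]

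\begin{thebibliography}{99}

\bibitem{AG} A.~Adem and J.~M.~G\'omez, \emph{A classifying space for commutativity in Lie groups}, Algebr. Geom. Topol. 15 (2015), 493--535.

\bibitem{AGG22} A.~Adem, J.~M.~G\'omez and S.~Gritschacher, \emph{On the second homotopy group of spaces of commuting elements in Lie groups}, Int. Math. Res. Not. (2022); arXiv:2009.09045.

\bibitem{AGG25} A.~Adem, J.~M.~G\'omez and S.~Gritschacher, \emph{A stable splitting for spaces of commuting elements in unitary groups}, J. Lond. Math. Soc. 111 (2025), e70084; arXiv:2404.09229.

\bibitem{BCR} J.~Bochnak, M.~Coste and M.-F.~Roy, \emph{Real algebraic geometry}, Springer, 1998.

\bibitem{DN} M.~Dadarlat and A.~N\'emethi, \emph{Shape theory and (connective) K-theory}, J. Operator Theory 23 (1990), 207--291.

\bibitem{Do} A.~Dold, \emph{Homology of symmetric products and other functors of complexes}, Ann. of Math. 68 (1958), 54--80.

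\bibitem{Du} D.~Dugger, \emph{An Atiyah--Hirzebruch spectral sequence for KR-theory}, K-Theory 35 (2005), 213--256.

\bibitem{Dup} J.~L.~Dupont, \emph{Symplectic bundles and KR-theory}, Math. Scand. 24 (1969), 27--30.

\bibitem{ERW} J.~Ebert and O.~Randal-Williams, \emph{Semisimplicial spaces}, Algebr. Geom. Topol. 19 (2019), 2099--2150.

\bibitem{FN} R.~Fox and L.~Neuwirth, \emph{The braid groups}, Math. Scand. 10 (1962), 119--126.

\bibitem{Gr} S.~Gritschacher, \emph{Spaces of homomorphisms, formality and Hochschild homology}, arXiv:2507.17683.

\bibitem{GH} S.~Gritschacher and M.~Hausmann, \emph{Commuting matrices and Atiyah's Real K-theory}, J. Topol. 12 (2019); arXiv:1807.06864.

\bibitem{KT} D.~Kishimoto and M.~Takeda, \emph{Spaces of commuting elements in the classical groups}, Adv. Math. 386 (2021); arXiv:2006.15761.

\bibitem{Mi} H.~Miller, \emph{Stable splittings of Stiefel manifolds}, Topology 24 (1985), 411--419.

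\bibitem{PS} A.~Pettet and J.~Souto, \emph{Commuting tuples in reductive groups and their maximal compact subgroups}, Geom. Topol. 17 (2013), 2513--2593.

\bibitem{RS} D.~A.~Ramras and M.~Stafa, \emph{Homological stability for spaces of commuting elements in Lie groups}, Int. Math. Res. Not. (2021); arXiv:1805.01368.

\bibitem{Ro} G.~H.~Rojo, \emph{On the space of commuting orthogonal matrices}, J. Group Theory 17 (2014), 291--316.

\end{thebibliography}

\end{document}
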